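# Exact stability bounds for itinerant ferromagnetism and its suppression by density fluctuations at all interaction strengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field theory predicts that a spin-1/2 Fermi gas polarizes under strong repulsion. A saddle-point analysis by Vermeyen, Sá de Melo and Tempere suggests that density fluctuations restrict this phase, but does not determine the state that replaces it. Here we derive an exact stability condition for a general pair potential. It holds at every temperature and includes exchange, correlations and non-uniform phases. For three-dimensional soft-core repulsions of range $R$, including the Rydberg-dressed interaction, we prove that the spontaneous polarization is at most $C(k_FR)^{-1/8}$, with $C$ independent of interaction strength and temperature. Such a repulsion, if strong enough, also suppresses the polarization driven by an additional spin-dependent interaction. For the exact electron gas, the same condition excludes full polarization for $r_s<5.469$, a range that contains Bloch's transition point.

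***Introduction*** Bloch [1] and Stoner [2] argued that strongly repelling fermions align their spins, because parallel spins avoid each other. For the electron gas, Bloch found a jump to full polarization at the density parameter $r_s=5.450$. This has since been proved within translation-invariant Hartree-Fock theory [3]. Quantum Monte Carlo calculations, however, find no ferromagnetic fluid at any density [4,5].

In ultracold gases near a Feshbach resonance, the search for this state is hampered by molecule formation [6,7]. Rydberg dressing offers a purely repulsive soft-core interaction instead [8,9]. Approximate calculations predict that it drives a Fermi gas into density waves or droplet crystals [10,11], similar to the cluster crystals of classical soft particles [12].

Vermeyen, Sá de Melo and Tempere [13] studied a general potential, modeling exchange by a shielding function. They found that all uniform saddle points become unstable to density fluctuations at strong coupling, and left open whether non-uniform phases enlarge the ferromagnetic area. Rigorous restrictions on the polarization are known in one dimension [14]. In three dimensions they follow from energy asymptotics for the dilute gas [15] and the high-density electron gas [16,17]. In both limits the gas is nearly free. To our knowledge, no bound has been obtained for a dense gas at arbitrary coupling.

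In this Letter, we replace the saddle-point test by an inequality that the exact equilibrium state must satisfy. We first apply it to the electron gas. We then derive the main result, Eq. (21), which bounds the polarization of a dense soft-core gas at all couplings and temperatures, whatever its spatial order.

***Formalism*** Consider $N$ spin-1/2 fermions in a periodic cube of side $L$, with density $n=N/L^3$. In units with $\hbar=k_B=1$ and mass $1/2$,

$$H=\sum_j\mathbf p_j^2+\sum_{j<l}\big[V(\mathbf x_{jl})+W_{jl}(\mathbf x_{jl})\big]-h\sum_j\sigma_j^z ,\tag{1}$$

where $\mathbf x_{jl}=\mathbf x_j-\mathbf x_l$. Both potentials are even and periodized. The spin-independent part $V$ is bounded or Coulombic. The part $W$ is a bounded Hermitian matrix acting on two spins, symmetric under their exchange. Since $W$ is otherwise arbitrary, the direction of the field is no restriction.

The case studied in Ref. [13] is $V=g_{\uparrow\uparrow}=g_{\downarrow\downarrow}$ and $W_{jl}=(g_{\uparrow\downarrow}-g_{\uparrow\uparrow})(1-\sigma_j^z\sigma_l^z)/2$. We use bare potentials and antisymmetric wave functions, so no shielding function is needed.

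Brackets denote the Gibbs state at temperature $T$, with $T=0$ understood as a limit at fixed $L$. The polarization is $P=N^{-1}\langle\sum_j\sigma_j^z\rangle$, and its spontaneous value is $P_0=\lim_{h\downarrow0}\limsup_{L\to\infty}P$. The spin part of the one-body density matrix is

$$m(\mathbf a)=\frac1N\sum_{\mathbf p}\langle n_{\mathbf p\uparrow}-n_{\mathbf p\downarrow}\rangle\cos(\mathbf p\cdot\mathbf a),\qquad m(0)=P .\tag{2}$$

The Gibbs state is invariant under spatial inversion. It also satisfies $\langle\mathcal U^\dagger H\mathcal U\rangle\ge\langle H\rangle$ for unitary $\mathcal U$, because it minimizes the free energy and $\mathcal U$ conserves entropy [18]. We choose a spin-dependent displacement followed by a spin spiral,

$$\mathcal U=\exp\Big(i\sum_j\sigma_j^x\,\mathbf Q\cdot\mathbf x_j\Big)\exp\Big(\frac i2\sum_j\sigma_j^y\,\mathbf a\cdot\mathbf p_j\Big),\qquad \mathbf Q\in\frac{2\pi}{L}\mathbb Z^3 .$$

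This preserves antisymmetry, and

$$\mathcal U^\dagger\mathbf x_j\,\mathcal U=\mathbf x_j-\tfrac12\sigma_j^y\mathbf a,\qquad \mathcal U^\dagger\mathbf p_j\,\mathcal U=\mathbf p_j+\mathbf Q\big[\sigma_j^x\cos(\mathbf p_j\cdot\mathbf a)-\sigma_j^z\sin(\mathbf p_j\cdot\mathbf a)\big].$$

The square bracket squares to one, and $\mathbf p_j\sigma_j^x\cos(\mathbf p_j\cdot\mathbf a)$ is odd under inversion. The kinetic energy per particle therefore changes by exactly $\mathbf Q^2+2\mathbf Q\cdot\nabla m(\mathbf a)$. Using inversion again, the $V$ term changes per particle by

$$K(\mathbf a)=\frac1N\Big\langle\sum_{j<l}\frac{1-\sigma_j^y\sigma_l^y}{2}\Big[\frac{V(\mathbf x_{jl}+\mathbf a)+V(\mathbf x_{jl}-\mathbf a)}2-V(\mathbf x_{jl})\Big]\Big\rangle .\tag{3}$$

The remaining terms change per particle by at most

$$\Delta(\mathbf a)=2|h|+\frac2N\Big\langle\sum_{j<l}\sup_{|\mathbf y|\le|\mathbf a|}\|W(\mathbf x_{jl}+\mathbf y)\|\Big\rangle .\tag{4}$$

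***Stability condition*** The sum of these three contributions cannot be negative. Taking for $\mathbf Q$ the allowed momentum nearest to $-\nabla m(\mathbf a)$ gives

$$\boxed{\;|\nabla m(\mathbf a)|^2\le K(\mathbf a)+\Delta(\mathbf a)+3\pi^2/L^2\;}\tag{5}$$

for every $\mathbf a$. Testing a ferromagnet against spirals and correlated spin flips is an old idea [19–21], and at small $\mathbf a$ Eq. (5) is a stiffness bound of the variational type used in Ref. [20]. The finite displacement is what allows us to treat partial polarization at arbitrary coupling.

Equation (5) says that $m$ cannot decay quickly. The Pauli principle can force it to do so. For $\ell<L/2$, let $g$ be the uniform probability density on a ball of radius $\ell$, with $\hat g(0)=1$, and set

$$\nu_\sigma=\frac1N\sum_{\mathbf p}\hat g(\mathbf p)^2\langle n_{\mathbf p\sigma}\rangle,\qquad\nu=\max(\nu_\uparrow,\nu_\downarrow).$$

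The average of $m$ with weight $g*g$ equals $\nu_\uparrow-\nu_\downarrow$. Hence

$$|P|\le\nu+2\ell\sup_{|\mathbf a|\le2\ell}|\nabla m(\mathbf a)| .\tag{6}$$

Let $\psi_\sigma(g_{\mathbf x})$ be the field operator smeared with $g$ around $\mathbf x$. Then $N\nu_\sigma=\int d\mathbf x\,\langle\psi_\sigma^\dagger(g_{\mathbf x})\psi_\sigma(g_{\mathbf x})\rangle$. For fermions the operator in this integral has norm $\|g\|_2^2=3/(4\pi\ell^3)$, and it vanishes on states with no particle in the ball around $\mathbf x$. It follows that

$$\nu\le\frac{\langle\mathcal N_\ell\rangle}N,\qquad \mathcal N_\ell=\frac3{4\pi\ell^3}\,\mathrm{Vol}\Big(\bigcup_j\{\mathbf x:|\mathbf x-\mathbf x_j|\le\ell\}\Big).\tag{7}$$

Isolated particles give $\mathcal N_\ell=N$, while tight clusters give $\mathcal N_\ell\ll N$. Equations (5)–(7) thus express exactly how density fluctuations act against polarization.

***Example: electron gas*** Let $W=0$ and let $V$ be the periodic Coulomb potential, $-\nabla^2V=4\pi e^2[\delta(\mathbf x)-L^{-3}]$. The function $V-2\pi e^2\mathbf x^2/(3L^3)$ is superharmonic. The average of the square bracket in Eq. (3) over the direction of $\mathbf a$ is therefore at most $2\pi e^2a^2/(3L^3)$. At most $N^2/4$ pairs have opposite $\sigma^y$, so the directional average of $K$ obeys

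$$\overline K\le\frac{\pi ne^2}6a^2=\frac{k^4}{25}\frac{r_s}{r_*}a^2,\qquad r_*=\frac{18\pi}{25}\Big(\frac{9\pi}2\Big)^{1/3}=5.469\ldots\tag{8}$$

Here $k=(6\pi^2n)^{1/3}$ and $r_s=(9\pi/2)^{1/3}e^2/(2k)$.

Suppose that $b=1-\sqrt{r_s/r_*}>0$, and put $d=2|h|+3\pi^2/L^2$. By Eq. (5) and the Cauchy-Schwarz inequality,

$$\overline m(a)\ge P-\tfrac1{10}(1-b)k^2a^2-a\sqrt d .$$

We average this with the Gaussian whose Fourier transform is $e^{-bp^2/k^2}$, for which the mean of $a^2$ is $6b/k^2$. Dropping the spin-down occupations gives

$$P\le\frac1N\sum_{\mathbf p}e^{-bp^2/k^2}\langle n_{\mathbf p\uparrow}\rangle+\frac35b(1-b)+\frac{\sqrt{6bd}}k .$$

At fixed minority fraction $y=(1-P)/2$, the first term is largest for a filled Fermi ball. We use $e^{-t}\le1-t+t^2/2$ and $(1-y)^{5/3}\ge1-5y/3$. As $L\to\infty$, that term is then at most $1-y-\frac35b+by+\frac3{14}b^2+o(1)$. Since $(1+b)y\le1-P$,

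$$1-P\ge\frac{27}{70}b^2-\frac{\sqrt{6bd}}k-o(1).\tag{9}$$

At every temperature we obtain

$$P_0\le1-\frac{27}{70}\Big(1-\sqrt{r_s/r_*}\Big)^2\qquad(r_s<r_*).\tag{10}$$

The derivation also applies at $h=0$ to the lowest fully polarized state, chosen with definite parity, if its excess energy per particle is added to $d$. By Eq. (9) with $P=1$, this excess is at least $k^2b^3/41$ in the thermodynamic limit.

Bloch's value is $r_B=\frac{2\pi}5(1+2^{1/3})(9\pi/4)^{1/3}$. The inequality $r_*>r_B$ reduces to $4\cdot2^{1/3}>5$, that is, $128>125$. The transition to full polarization therefore does not occur at Bloch's density. Herring found a corresponding spin-wave instability within Hartree-Fock theory [19]. The range in Eq. (10) is much smaller than the one indicated numerically [4,5], but it is proved for the exact system.

***Example: soft-core gas*** We now take the range $R$ as the unit of length and set $V=\lambda v$ with $\lambda>0$. Write $v''$ for the Hessian matrix and $w(\mathbf x)=(1+|\mathbf x|)^{-\alpha}$ with $\alpha>3$. We assume:

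1. $v$ is even, nonnegative and $C^4$, with $v(0)>0$. It and its derivatives up to fourth order are bounded by a multiple of $w$.
2. $v''(0)$ is positive semidefinite. A flat top, $v''(0)=0$, is the main case.
3. $v''(\mathbf x)$ is invertible for $|\mathbf x|\ge r_0$, for some $r_0>0$.

Examples are the Rydberg-dressed potential $1/(1+|\mathbf x|^6)$ and $e^{-|\mathbf x|^4}$. We also allow a spin-dependent part with $\|W\|\le\kappa w$ and $\kappa\le c_0\lambda$, where $c_0$ is a small constant.

All constants depend only on $v$ and $\alpha$, and $c,C>0$ may change from line to line. We take $L\ge L_0$, a large constant, and keep the same letters for the periodized functions. Define

$$\omega=\sqrt{(1+\lambda)n},\qquad\Delta_0=\kappa n+|h|,\qquad\eta=n^{-1/24},\qquad\ell=\sqrt{\eta/\omega}.\tag{11}$$

We may assume that $n$ is large and $\Delta_0\le\omega/\eta$, since the final bound (21) is otherwise trivial. By continuity it suffices to treat $T>0$.

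For a configuration $X=(\mathbf x_1,\dots,\mathbf x_N)$, let

$$u(X)=\frac12\sum_{j,l}v(\mathbf x_{jl}),\qquad\Phi(\mathbf x)=\sum_lv(\mathbf x-\mathbf x_l).$$

The terms $j=l$ are included and only shift the energy. Divide the cube into equal *boxes* $B$ with side between two constants, at most one and so small that $v\ge v(0)/2$ for pairs within a box. If $N_B$ are the occupation numbers, assumption 1 and the Cauchy-Schwarz inequality give

$$u\asymp\sum_{j,l}w(\mathbf x_{jl})\asymp\sum_BN_B^2\ge cnN,\tag{12}$$

where $\asymp$ means equality up to constant factors. A bounded shift changes $w$ by a bounded factor. For displacements $|\boldsymbol\xi_j|\le r\le1$, Taylor's theorem therefore gives

$$\Big|u(X+\xi)-u(X)-\sum_j\boldsymbol\xi_j\cdot\nabla\Phi(\mathbf x_j)\Big|\le Cr^2u(X).\tag{13}$$

The free energy is concave in a factor multiplying the whole interaction. The mean interaction energy is thus at most its expectation in the ideal gas. That expectation is at most $C\lambda nN$, because the ideal Fermi gas has pair density at most $n^2$. For small $c_0$ the interaction is at least $\lambda u/2-C\lambda N$, so

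$$\langle u\rangle\le CnN.\tag{14}$$

Consequently $K(\mathbf a)\le C\omega^2a^2$ and $\Delta(\mathbf a)\le C\Delta_0$ for $a\le2$. Since $\ell\le\eta$, Eqs. (5) and (6) give

$$|P|\le\nu+C\eta+C\sqrt{\eta\Delta_0/\omega}.\tag{15}$$

It remains to prove $\nu\le C\eta$. There are three regimes.

*(A) Weak coupling, $\omega\le n^{2/3}\eta^{5/3}$.* The volume in Eq. (7) is at most $L^3$, so $\nu\le C/(n\ell^3)\le C\eta$.

*(B) High temperature, $T\ge\omega\eta^{-5}$.* Fix a spin $\sigma$, put $p_0=\eta^{-1/2}/\ell$ and $p_1=\eta^{-1}/\ell$, and define

$$\rho_{\mathbf q}=\sum_je^{i\mathbf q\cdot\mathbf x_j},\qquad A_{\mathbf q}=\sum_{|\mathbf p|\le p_0}\psi^\dagger_{\mathbf p+\mathbf q,\sigma}\psi_{\mathbf p\sigma}.$$

Bogoliubov's inequality [22] reads

$$|\langle[\rho_{\mathbf q}^\dagger,A_{\mathbf q}]\rangle|^2\le\frac1{2T}\langle\{A_{\mathbf q},A_{\mathbf q}^\dagger\}\rangle\,\langle[\rho_{\mathbf q}^\dagger,[H,\rho_{\mathbf q}]]\rangle .$$

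The double commutator equals $2Nq^2$. The commutator on the left is $\sum_{|\mathbf p|\le p_0}(n_{\mathbf p\sigma}-n_{\mathbf p+\mathbf q,\sigma})$.

Let $J(p)\asymp(Lp)^3$ count the momenta of length at most $p$. Let $\phi_0$ and $\phi_1$ be the spin-$\sigma$ field with momenta cut off at $p_0$ and $2p_1$. For $q\le p_1$ we have $A_{\mathbf q}=\int e^{i\mathbf q\cdot\mathbf x}\phi_1^\dagger\phi_0\,d\mathbf x$. Parseval's identity and $\|\phi_1(\mathbf x)\|^2=J(2p_1)/L^3$ give

$$\sum_{q\le p_1}A_{\mathbf q}^\dagger A_{\mathbf q}\le L^3\int\phi_0^\dagger\phi_1\phi_1^\dagger\phi_0\,d\mathbf x\le J(2p_1)N .$$

Likewise $\sum_{q\le p_1}A_{\mathbf q}A_{\mathbf q}^\dagger\le J(p_0)N$. On averaging over $q\le p_1$, the anticommutator is thus at most $CN$, and the shifted occupations contribute at most $NJ(p_0)/J(p_1)$. Hence

$$\frac1N\sum_{|\mathbf p|\le p_0}\langle n_{\mathbf p\sigma}\rangle\le C\Big(\frac{p_0}{p_1}\Big)^3+\frac{Cp_1}{\sqrt T}\le C\eta .$$

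Because $\hat g^2\le\min\{1,C(p\ell)^{-4}\}$, this proves $\nu\le C\eta$.

*(C) Strong coupling and low temperature, $\omega>n^{2/3}\eta^{5/3}$ and $T<\omega\eta^{-5}$.* Here we show in five steps that the gas forms clusters. Let $\delta=n^{1/6}\omega^{-1/2}$, the size of a cloud of $n$ fermions in a well of frequency $\omega$. For large $n$ we have $\lambda\ge1$ and

$$\delta\le\eta^3,\qquad\Delta_0\le\frac{n^{2/3}}{\delta^2}=\omega^2\delta^2\le2\lambda n\delta^2,\qquad T\le\eta^3\omega^2\delta^2,\qquad T\delta^2\le\eta^{-13}.\tag{16}$$

*Step 1: the potential energy is nearly minimal and the forces are small.* We compare partition functions by Dirichlet and Neumann cells, as in Ref. [23], and shift $H$ so that its spin-independent interaction is $\lambda u$. Divide the cube into equal *cells* of side between $\delta/2$ and $\delta$. A *pattern* $Z$ is an unordered list of $N$ cell centers, with repetitions allowed.

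To each pattern, associate the spin-up Slater determinant that fills the lowest Dirichlet sine modes of each cell with the prescribed number $M$ of particles. These states are orthonormal. Using $M^{5/3}\le n^{2/3}M+n^{-1/3}M^2$ with Eqs. (12) and (16), their kinetic energy is at most

$$C\delta^{-2}\sum_{\rm cells}M^{5/3}\le C\delta^{-2}n^{-1/3}u(Z)\le C\lambda\delta^2u(Z).$$

The density of each mode is symmetric about the cell center, so the linear term in Eq. (13) averages to zero. For any configuration, the $W$ and $h$ terms are bounded in norm by $C\Delta_0u/n\le C\lambda\delta^2u$. Peierls' inequality now gives

$$\mathrm{Tr}\,e^{-H/T}\ge\sum_Ze^{-\lambda(1+C_1\delta^2)u(Z)/T}.\tag{17}$$

For $r=\delta$ or $r=\infty$, let $u_r(X)$ be the least value of $u$ reachable by moving each particle a distance at most $r$. For each $Z$, minimize $u_r$ over the configurations with the cell occupations of $Z$, and let $Y$ be a displaced configuration attaining this minimum.

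Each point of $Y$ is a convex combination of eight neighboring cell centers. Move it to one for which its linear term in Eq. (13) is nonpositive. This defines a pattern $Z'$ with $u(Z')\le(1+C\delta^2)u(Y)$.

The map $Z\mapsto Z'$ is at most $\mu_r^N$-to-one. We can take $\mu_\delta=C$, because each point moves at most $4\delta$. We can take $\mu_\infty=C\delta^{-3}$, because there are at most $[e(1+8/(n\delta^3))]^N$ patterns in all.

Set $H'=\sum_j\mathbf p_j^2+\lambda(1+C_2\delta^2)u_r$ with $C_2$ large. Neumann conditions on the cell walls increase its partition function. One particle in a Neumann cell has partition function at most $z=2(1+\delta\sqrt T)^3$. Therefore

$$\mathrm{Tr}\,e^{-H'/T}\le z^N\sum_Ze^{-\lambda(1+C_1\delta^2)u(Z')/T}\le(z\mu_r)^N\,\mathrm{Tr}\,e^{-H/T}.$$

The Gibbs variational principle then gives $\langle H-H'\rangle\le NT\ln(z\mu_r)$. On the other hand, $H-H'\ge\lambda(u-u_r)-C\lambda\delta^2u$. By Eqs. (14) and (16),

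$$\langle u-u_\delta\rangle\le C\delta^2nN,\qquad\langle u-\min u\rangle\le C\delta^2\ln(1/\delta)\,nN .$$

Moving each particle a distance $\delta$ along its force shows that $u-u_\delta\ge\delta\sum_j|\nabla\Phi(\mathbf x_j)|-C\delta^2u$. With $\varepsilon(X)=[u(X)-\min u]/(nN)$, we conclude that

$$\langle\varepsilon\rangle\le C\eta^3,\qquad\Big\langle\sum_j|\nabla\Phi(\mathbf x_j)|\Big\rangle\le C\delta nN.\tag{18}$$

Steps 2–4 concern one arbitrary configuration $X$. For potentials with a flat top, exact classical minimizers are known to have discrete support [24]. We need a quantitative statement for approximate minimizers, uniform in the volume.

*Step 2: overfull boxes and voids are rare.* Call a particle *heavy* if its box has $N_B>C_3n$, and *light* otherwise. Removing all $N_h$ heavy particles lowers $u$ by at least $v(0)C_3nN_h/4$. Reinserting them independently and uniformly costs at most $CnN_h$ on average. For large $C_3$ the net gain exceeds $nN_h$, so $N_h\le\varepsilon N$.

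By Eq. (12), the terms $j\ne l$ of $u$ add up to at least $2c_1nN$ for some $c_1>0$. Let $\mathcal E=\{\mathbf x:\Phi(\mathbf x)\le c_1n\}$ have volume $\varphi L^3$. If $\varphi>0$, move each particle independently, with probability $t$, to a uniformly random point of $\mathcal E$. Counting pairs with zero, one and two moved particles, the mean change of $u/(nN)$ is at most

$$-2c_1t+c_1t+Ct^2/\varphi .$$

This cannot be less than $-\varepsilon$. Choosing $t=c\varphi$ gives $\varphi\le C\varepsilon$.

*Step 3: most particles have many neighbors beyond $r_0$.* Let $\mathcal E'$ be the set where $\sum_{l\ \rm heavy}w(\mathbf x-\mathbf x_l)>c_2n$. Its volume is at most $C\varepsilon L^3$. Choose $c_2$ so that heavy particles contribute at most $c_1n/4$ to $\Phi$ outside $\mathcal E'$. Choose a constant $D$ so that light particles farther away than $D$ contribute at most $c_1n/4$. At every point outside $\mathcal E\cup\mathcal E'$, there are then at least $cn$ particles within distance $D$, and $\sum_lw(\mathbf x-\mathbf x_l)\le Cn$.

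Fix a vector of length $D+r_0+2$. Call a box *good* if its translate by this vector contains a point outside $\mathcal E\cup\mathcal E'$. At most $C\varepsilon L^3$ boxes are not good, and they contain at most $C\varepsilon N$ particles. With $D'=2D+r_0+4$ and a constant $\theta>0$, every good box $B$ has two properties:

- (a) $\sum_lw(\mathbf x-\mathbf x_l)\le Cn$ within distance $D'$ of $B$.
- (b) There is a set $S'_B$ of between $\theta n$ and $Cn$ particles whose distances from all points of $B$ lie in $[r_0,D']$.

*Step 4: most particles lie where $\Phi$ is strictly convex.* Call a particle $j$ in a good box *soft* if $\mathbf e_j\cdot\Phi''(\mathbf x_j)\mathbf e_j<\eta n$ for some unit vector $\mathbf e_j$. We construct a displacement that lowers $u$ if there are many soft particles. The second variation is

$$u''[\xi]=\sum_j\boldsymbol\xi_j\cdot\Phi''(\mathbf x_j)\boldsymbol\xi_j-\sum_{j,l}\boldsymbol\xi_j\cdot v''(\mathbf x_{jl})\boldsymbol\xi_l .\tag{19}$$

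By assumption 3, $|v''(\mathbf x)\mathbf e|\ge\gamma>0$ for unit vectors $\mathbf e$ and $r_0\le|\mathbf x|\le D'$.

Fix a small constant $\zeta$. In each good box containing soft particles, the pigeonhole principle gives a subset $S_B$ with at least a fixed fraction of them, whose positions and directions differ by at most $\zeta$. Let $s_B=|S_B|/n$, which is bounded by (a). Let $\mathbf x_B,\mathbf e_B$ belong to one member of $S_B$. Define

$$\boldsymbol\xi_j=\mathbf e_j\quad(j\in S_B),\qquad\boldsymbol\xi_l=t\,s_B\,\frac{v''(\mathbf x_B-\mathbf x_l)\mathbf e_B}{|v''(\mathbf x_B-\mathbf x_l)\mathbf e_B|}\quad(l\in S'_B).$$

For a single box, the contributions to $u''[\xi]/n^2$ are bounded above as follows.

- The first sum in Eq. (19) gives $\eta s_B+Ct^2s_B^2$, by (a).
- Pairs within $S_B$ give $C\zeta s_B^2$. This is where assumption 2 is used.
- Pairs within $S'_B$ give $Ct^2s_B^2$.
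- Mixed pairs give $-\theta\gamma ts_B^2$, because $\boldsymbol\xi_j\cdot v''(\mathbf x_{jl})\boldsymbol\xi_l\ge\gamma ts_B/2$ for small $\zeta$.

The bounds drawn from assumptions 2 and 3 survive periodization if $L_0$ is large. Choosing first $t$ and then $\zeta$ small makes the total at most $\eta s_B-2c_3s_B^2$, with $c_3>0$.

Next, split the boxes into a bounded number of classes, each with mutual distances at least $D''>4D'$. Keep the class with the most soft particles, and apply the displacements of all its boxes together. The sum of $|\boldsymbol\xi_j|$ belonging to box $B$ is at most $Cns_B$. Using $2s_Bs_{\tilde B}\le s_B^2+s_{\tilde B}^2$, the terms coupling different boxes are therefore at most $C(D'')^{3-\alpha}n^2\sum_Bs_B^2$. For a large constant $D''$,

$$u''[\xi]\le n^2\sum_B(\eta s_B-c_3s_B^2).$$

By (a), the fourth derivative of $u(X+r\xi)$ with respect to $r$ is at most $Cn^2\sum_Bs_B$ for $|r|\le1$. The average of $u(X\pm\sqrt\eta\,\xi)$ cannot lie below $\min u$. Since $nN=n^2L^3$,

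$$-\varepsilon L^3\le\frac\eta2\sum_B(\eta s_B-c_3s_B^2)+C\eta^2\sum_Bs_B .$$

For $\bar s=L^{-3}\sum_Bs_B$, the Cauchy-Schwarz inequality gives $\bar s^2\le C\eta\bar s+C\varepsilon/\eta$. The selected sets contain a fixed fraction of all soft particles, so

$$N_{\rm soft}/N\le C\bar s\le C\eta+C\sqrt{\varepsilon/\eta}.\tag{20}$$

*Step 5: counting clusters.* Discard the particles outside good boxes, the soft particles, and those with $|\nabla\Phi(\mathbf x_j)|>n\delta/\eta$. By Step 3 and Eqs. (18) and (20), their expected number is at most $C\eta N$. Each contributes at most one to $\mathcal N_\ell$.

Divide the good boxes into subcubes of side at most $c\eta$, of which at most $CL^3\eta^{-3}$ are needed. By (a), the third derivatives of $\Phi$ are at most $Cn$ there. Hence $\Phi''\ge\eta n/2$ throughout any subcube that contains a remaining particle. Two remaining particles in that subcube satisfy

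$$\tfrac12\eta n|\mathbf x_{jl}|\le|\nabla\Phi(\mathbf x_j)-\nabla\Phi(\mathbf x_l)|\le2n\delta/\eta .$$

Their balls of radius $\ell$ thus fit inside a single ball of radius $\ell+4\delta/\eta^2$. As $n=\eta^{-24}$ and $\delta/\ell=\eta^{-9/2}$, Eq. (7) yields

$$\nu\le C\eta+\frac C{n\eta^3}\Big(1+\frac{4\delta}{\eta^2\ell}\Big)^3\le C\eta+C\eta^{3/2}.$$

This completes the third regime. Inserting $\nu\le C\eta$ in Eq. (15) proves the main result.

**Theorem.** *Under assumptions 1–3, there are constants $c_0,C,L_0>0$, depending only on $v$ and $\alpha$, such that*

$$\boxed{\;|P|\le Cn^{-1/24}+Cn^{-1/48}\left[\frac{\kappa n+|h|}{\sqrt{(1+\lambda)n}}\right]^{1/2}}\tag{21}$$

*for all $N$, $L\ge L_0$, $T\ge0$, $h$, $\lambda>0$ and $0\le\kappa\le c_0\lambda$.*

For a spin-independent interaction this reads $P_0\le C(k_FR)^{-1/8}$, where $k_FR=(3\pi^2n)^{1/3}$. The Bloch-Stoner argument predicts the opposite for both example potentials. The polarization-dependent Hartree-Fock energy density of two Fermi seas is

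$$\sum_\sigma\Big[\frac{k_\sigma^5}{10\pi^2}+\frac\lambda2\int[v(0)-v(\mathbf x)]\,\gamma_\sigma(\mathbf x)^2\,d\mathbf x\Big],$$

where $\gamma_\sigma$ is the free one-body density matrix. The integral grows as $k_\sigma^2$, and full polarization lowers $\sum_\sigma k_\sigma^2$ by a factor $2^{1/3}$. At high density the polarized sea therefore has the lower energy once $\lambda\ge Cn$. By Eq. (21), the exact gas remains almost unpolarized at all of these couplings.

Equation (21) also constrains the two-parameter phase diagram. Take $g_{\uparrow\uparrow}=g_{\downarrow\downarrow}=\lambda v$ and $g_{\uparrow\downarrow}=(\lambda+\kappa)v$. Stoner's criterion is met for $\kappa\gg n^{-1/3}$, whatever the value of $\lambda$. Yet $P_0\le Cn^{-1/24}$ as soon as $\lambda\ge\max(C\kappa,\kappa^2n^{13/12})$. At high density, every line of constant $g_{\uparrow\downarrow}-g_{\uparrow\uparrow}$ thus ends in an almost unpolarized region. Oppositely magnetized domains cannot hide a larger polarization, since the same bound holds in fields up to $|h|=\eta\omega$.

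***Conclusion*** We have derived an exact stability condition for the polarization of a Fermi gas with a general pair interaction. For dense soft-core gases, it proves the suppression of ferromagnetism by density fluctuations that was suggested in Ref. [13]. It also answers, for these potentials, the question left open there: no phase, uniform or not, retains a finite polarization in the high-density limit, however the coupling and temperature are chosen. For the electron gas, it excludes full polarization at Bloch's density.

The constant in Eq. (21) has not been evaluated, and we do not expect the exponent to be optimal. The bound leaves room for a small residual moment at fixed density. Potentials with a curved maximum, such as a Gaussian, obey Eq. (5) but are not covered by Eq. (21).

---

[1] F. Bloch, Z. Phys. **57**, 545 (1929).

[2] E. C. Stoner, Phil. Mag. **15**, 1018 (1933).

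[3] D. Gontier and M. Lewin, SIAM J. Math. Anal. **51**, 3388 (2019), arXiv:1812.07679.

[4] M. Holzmann and S. Moroni, Phys. Rev. Lett. **124**, 206404 (2020), arXiv:1910.06554.

[5] S. Azadi and N. D. Drummond, Phys. Rev. B **105**, 245135 (2022), arXiv:2201.08743.

[6] G.-B. Jo *et al.*, Science **325**, 1521 (2009).

[7] C. Sanner *et al.*, Phys. Rev. Lett. **108**, 240404 (2012).

[8] N. Henkel, R. Nath, and T. Pohl, Phys. Rev. Lett. **104**, 195302 (2010).

[9] E. Guardado-Sanchez *et al.*, Phys. Rev. X **11**, 021036 (2021).

[10] W.-H. Li, T.-C. Hsieh, C.-Y. Mou, and D.-W. Wang, Phys. Rev. Lett. **117**, 035301 (2016), arXiv:1512.04079.

[11] I. Seydi *et al.*, "Rydberg-dressed Fermi liquid: correlations and signatures of droplet crystallization," arXiv:2011.00763.

[12] C. N. Likos, B. M. Mladek, D. Gottwald, and G. Kahl, J. Chem. Phys. **126**, 224502 (2007).

[13] E. Vermeyen, C. A. R. Sá de Melo, and J. Tempere, arXiv:1511.04502.

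[14] E. H. Lieb and D. Mattis, Phys. Rev. **125**, 164 (1962).

[15] E. H. Lieb, R. Seiringer, and J. P. Solovej, Phys. Rev. A **71**, 053605 (2005).

[16] G. M. Graf and J. P. Solovej, Rev. Math. Phys. **6**, 977 (1994).

[17] "The Gell-Mann-Brueckner formula through constant order for Coulomb jellium in the thermodynamic limit," arXiv:2612.34140.

[18] W. Pusz and S. L. Woronowicz, Commun. Math. Phys. **58**, 273 (1978).

[19] C. Herring, *Exchange Interactions among Itinerant Electrons*, Vol. IV of *Magnetism*, edited by G. T. Rado and H. Suhl (Academic Press, 1966).

[20] D. M. Edwards and M. A. Rahman, J. Phys. F **8**, 1501 (1978).

[21] B. S. Shastry, H. R. Krishnamurthy, and P. W. Anderson, Phys. Rev. B **41**, 2375 (1990).

[22] N. D. Mermin and H. Wagner, Phys. Rev. Lett. **17**, 1133 (1966).

[23] E. H. Lieb, J. Math. Phys. **7**, 1016 (1966).

[24] J. A. Carrillo, A. Figalli, and F. S. Patacchini, Ann. Inst. H. Poincaré C **34**, 1299 (2017), arXiv:1607.08660.
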